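# All quad-equations admitting, as generalized symmetries, the known five-point differential-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin, Gubbiotti and Yamilov found the autonomous multi-affine quad-equations that admit a five-point lattice of the Garifullin–Yamilov–Levi lists as a symmetry. We remove both restrictions: the quad-equation may be any nondegenerate analytic relation, with arbitrary dependence on the discrete variables. For all 31 lattices we obtain the complete answer. It consists of curves of point symmetries, linear equations, and 22 explicit families. Six lattices, including the Itoh–Narita–Bogoyavlensky, discrete Sawada–Kotera and discrete Kaup–Kupershmidt equations, are symmetries of no quad-equation.

## 1 Introduction

Our object is the quad-equation
$$F_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0,\tag{1}$$
where the $F_{n,m}$ are complex analytic. We only require nondegeneracy: none of the four partial derivatives vanishes identically on (1). All considerations are local, and identities are checked at generic points.

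Levi and Yamilov [5] proposed to fix a lattice and find the quad-equations admitting it as a generalized symmetry. Garifullin and Yamilov [4] did this for non-autonomous multi-affine equations and some three-point lattices. Garifullin, Gubbiotti and Yamilov [1] treated the five-point lattices (E.1)–(E.17) and (E.1′)–(E.14′) of [2,3] by computer algebra. They assumed (1) autonomous and multi-affine, omitted the non-rational lattice (E.17), and left the non-autonomous problem open. We solve that problem without assuming multi-affinity.

Put $u_n=u_{n,m}$ and $v_n=u_{n,m+1}$. Equation (1) admits a lattice in the $n$ direction exactly when, for each $m$, the relations $F_n(u_n,u_{n+1},v_n,v_{n+1})=0$ are preserved as both rows evolve by that lattice. We call such a sequence $(F_n)$ a *Bäcklund transformation* (BT). Different values of $m$ are independent, so it suffices to list the BTs.

Formulas written at $n=0$ hold for all $n$ unless stated otherwise. A tilde replaces $u$ by $v$, we write $\hat X=\tilde X/X$, and $\propto$ means equality up to a nonzero constant factor. We also use
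$$w_0=u_1-u_0,\qquad W_0=u_0u_1,\qquad P_0=W_0-1,\qquad \zeta_0=v_0/u_0 .$$

We keep the numbering of [1], but normalize the lattices by rescaling $t$ and by $n$-dependent affine changes made on all rows.

- Sign changes of $u_n$ turn (E.6′), (E.8′), (E.12′) into (E.3′), (E.5′), (E.10′) with zero parameters, and (E.7′) into (E.4′) with $c=0$ [3].
- We multiply $u_n$ by $(-1)^n$ in (E.4), by $a^n$ in (E.8), and by $\mathrm i$ in (E.6) and (E.10).
- A shift linear in $n$ removes $a$ from (E.5), (E.12), (E.5′), (E.10′). In (E.13) and (E.11′) we scale $a$ to $0$ or $1$.
- In (E.7) we substitute $u_n^0+(-a)^nu_n$ for $u_n$, where $u^0_{n+1}+au^0_n+b=0$ and $u^0$ is constant if $a\ne-1$.

The lattices then form two lists.

**List A.** $\dot u_0=\alpha(u_0)[\beta(u_1)u_2-\beta(u_{-1})u_{-2}]+C(u_0,u_1)-C(u_0,u_{-1})$, with an extra term $cu_0$ in (E.8).

| | $\alpha$ | $\beta$ | $C(u_0,u_1)$ |
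|---|---|---|---|
| E.1, E.2, E.3 | $u,\ u^2,\ u^2+u$ | $1$ | $0$ |
| E.11 | $u$ | $1$ | $u_0u_1$ |
| E.17 | $u^2+1$ | $\sqrt{u^2+1}$ | $0$ |
| E.1′ | $u$ | $u$ | $-u_0^2u_1$ |
| E.3′ | $u$ | $u$ | $u_0u_1(u_0+u_1+c)$ |
| E.9′ | $u$ | $u$ | $0$ |
| E.8 | $u$ | $1/u$ | $u_1$ |
| E.4′ | $u^2-a^2$ | $u^2-a^2$ | $\alpha(u_0)[u_0\alpha(u_1)+cu_1]$ |
| E.13 | $u(u+a)$ | $u$ | $0$ |
| E.15 | $u^2$ | $u$ | $-u_0u_1$ |
| E.16 | $u(u+1)$ | $(u+1)^2/u$ | $(u_0+1)(2u_0+1)u_1$ |
| E.9 | $u(u-1)$ | $(u-1)/u$ | $(1-u_0)u_1$ |

**List B.** Up to constant factors, the coefficients of $u_2$ and $u_{-2}$ are $\pi_{-1}\Lambda(u_0,u_1)$ and $\pi_0\Lambda(u_0,u_{-1})$. Below, $T$ is the shift in $n$.

| | $\dot u_0$ | $\pi$ | $\Lambda(u_0,u_1)$ |
|---|---|---|---|
| E.4 | $(-1)^n(w_1w_{-1}-w_0w_{-2})$ | $w$ | $1$ |
| E.5 | $w_1w_{-1}+w_0w_{-2}+b$ | $w$ | $1$ |
| E.12 | $w_1w_{-1}+w_0w_{-2}+w_0w_{-1}+b$ | $w$ | $1$ |
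| E.5′ | $w_0w_{-1}(w_1+w_0+w_{-1}+w_{-2}+c)+b$ | $w$ | $w_0$ |
| E.10′ | $w_0w_{-1}(w_1+w_{-2})+b$ | $w$ | $w_0$ |
| E.7 | $(T+1)(w_0w_{-2}/w_{-1}+w_{-1})+cu_0+d$ | $w$ | $1/w_0$ |
| E.14 | $w_0w_{-1}(u_2/u_1-u_{-2}/u_{-1})$ | $w$ | $w_0/u_1$ |
| E.6 | $u_0(P_1P_{-1}-P_0P_{-2})$ | $P$ | $W_0$ |
| E.10 | $u_0\big[\frac{W_1W_0P_{-1}}{P_0}-\frac{W_{-1}W_{-2}P_0}{P_{-1}}+(W_0-W_{-1})(\frac{W_0}{P_0}+\frac{W_{-1}}{P_{-1}})\big]$ | $P$ | $W_0^2/P_0$ |
| E.13′ | $P_0P_{-1}(u_2-u_{-2})$ | $P$ | $P_0$ |
| E.11′, $a=1$ | $u_0P_0P_{-1}(W_1-W_{-2})$ | $P$ | $W_0P_0$ |
| E.2′ | $u_0(W_1W_{-1}-W_0W_{-2})$ | $W$ | $W_0$ |
| E.11′, $a=0$ | $u_0W_0W_{-1}(W_1-W_{-2})$ | $W$ | $W_0^2$ |
| E.14′ | $u_0[W_0W_{-1}(W_1-W_{-2})-W_0+W_{-1}]$ | $W$ | $W_0^2$ |

As in [1], we add the lattice
$$\dot u_0=(u_2-u_0)(u_1-u_{-1})(u_0-u_{-2}).\tag{E*}$$

Section 2 determines the possible shapes of a single relation $F_n=0$. Section 3 states and proves the classification, and Section 4 compares it with earlier results.

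## 2 The method

We call the plane of $p_n=(u_n,v_n)$ *vertex* $n$, and the relation $F_n=0$ *edge* $n$. The variables $p_0$ and $u_j$, $j\neq0$, are independent. Hence a function of the $p_j$ with $j\le0$ that equals a function of the $p_j$ with $j\ge0$ depends on $p_0$ only.

**Theorem 1.** *Let the lattice be affine in $u_2$ and in $u_{-2}$, with nonzero coefficients $A_0$ and $B_0$. Every BT has the following properties.*

*(a) We have $v_1=k_0u_1+r_0$ and $v_{-1}=l_0u_{-1}+r_0'$, with coefficients depending on $p_0$, and*
$$\hat A_0k_1=k_{-1},\qquad \hat B_0l_{-1}=l_1.\tag{2}$$

*(b) For fixed $p_j$, $j\le0$, the expression $\dot v_0-k_{-1}\dot u_0$ is affine in $u_1$.*

*(c) Each edge is of one of two kinds.*

- *A* correlation: *$F_0=(u_0,v_0,1)M(u_1,v_1,1)^{\mathsf T}$ with $\det M\neq0$. A function of $p_0$ that equals a function of $p_1$ is then constant.*
- *A* separated edge: *$v_0=L_0u_0+S_0$, $v_1=K_0u_1+R_0$, where the coefficients depend on a parameter $z_0$. Then $k_0=K_0$ and $l_1=L_0$, and the functions common to $p_0$ and $p_1$ are the functions of $z_0$.*

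*Proof.* Write the edge as $v_1=\varphi(u_0,v_0,u_1)$. The invariance condition is
$$\dot v_1-\varphi_{u_1}\dot u_1=\varphi_{u_0}\dot u_0+\varphi_{v_0}\dot v_0.\tag{3}$$
Differentiating in $u_3$ gives $\tilde A_1\,\partial v_3/\partial u_3=A_1\,\partial v_1/\partial u_1$, so $\partial v_3/\partial u_3$ is independent of $u_3$. Together with the mirror argument this proves (a). The right side of (3) is affine in $u_2$, which gives (b).

By nondegeneracy the map $p_0\mapsto(k_0,r_0)$ is not constant. If it has rank one, it factors through a function $z_0$. The edge expresses $z_0$ through $p_1$, and by (a) the level sets of $z_0$ are straight lines in both planes.

If the map has rank two, its local inverse takes an open set of lines $r=v_1-ku_1$ to lines. By the local fundamental theorem of projective geometry it is projective, so the edge is a correlation. A common function is constant along an open set of lines, hence constant. ∎

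Part (a) is the first integrability condition of [5], used as in [1,4].

**Remark 1.** Condition (3) is linear in the pair of lattices imposed on the two rows, so the difference of two compatible pairs is compatible. For a three-point pair $\dot u_0=U$, $\dot v_0=V$, the analogue of (2) is $V_{v_1}k_0=U_{u_1}k_{-1}$. In particular, a BT of (E.3′) or (E.4′) cannot also relate two different values of $c$.

A vertex between separated edges is *flat* if $z_{-1}$ and $z_0$ are functionally dependent, so that its two families of lines coincide. Otherwise it is *transversal*.

**Lemma 1.** *For List A all edges are separated, and*
$$K_{-1}L_0=\kappa_0\hat\alpha_0,\qquad L_{-1}K_0\hat\beta_0=\kappa_1,\qquad\kappa_{n+2}=\kappa_n.\tag{4}$$
*Flat vertices occur only if $\alpha$ is a monomial, and there $K_{-1}=L_0=\zeta_0$. If some vertex is transversal, the $\kappa_n$ are constants, and flat vertices occur only if $\alpha=u^2$.*

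*Proof.* By (2), $k_{-1}=\hat\alpha_0\hat\beta_1k_1$, so $k_{-1}$ is a function of $p_0$. In a correlation $k_{-1}$ is nonconstant, so the edge is separated. Moreover, (2) gives
$$\kappa_0:=K_{-1}L_0/\hat\alpha_0=L_0\hat\beta_1K_1=L_{-2}\hat\beta_{-1}K_{-1}.$$
This proves (4) and shows that $\kappa_0$ is a function of $z_0$ and of $z_{-1}$. By periodicity it is a function of each $z_j$, hence constant if some vertex is transversal.

At a flat vertex $\hat\alpha_0$ is constant along a one-parameter family of lines. This forces $\alpha=u^r$ and lines through the origin. Then $\kappa_0=\zeta_0^{2-r}$. ∎

**Lemma 2.** *Let two families of lines $v=su+r$ have slopes $K,L$ with $KL=\kappa\hat\alpha$, where $\kappa$ is constant. Then, for some constant $\nu$, the slopes are the two roots $s$ of*
$$(\kappa-s)r=\nu s\ \ \text{ if }\alpha=u,\qquad r^2=a^2s^2+\nu s+a^2\ \ \text{ if }\alpha=u^2-a^2,\tag{5}$$
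*where $r=v-su$. In the second case $\kappa=1$.*

*Proof.* Both slopes satisfy $s_u+ss_v=0$. Hence $\Sigma=\alpha(u)(K+L)$ satisfies $\Sigma_v=\alpha'(u)$ and $\Sigma_u=\kappa\alpha'(v)$. Integrate, and substitute in $\alpha(u)s^2-\Sigma s+\kappa\alpha(v)=0$. ∎

This is in the spirit of the Graf–Sauer theorem on linear webs [11]. We use two consequences.

*Quadratic $\alpha$.* The slopes are nonconstant. If $\alpha$ has distinct roots, call the four points $\alpha(u)=\alpha(v)=0$ *corners*. Either generic lines of both families avoid the corners, or the families are the pencils through two opposite corners. In the latter case we call the vertex *degenerate*.

*The case $\alpha=u$.* The vertex can be written as
$$u_0=x_{-1}y_0,\qquad v_0=\kappa_0(x_{-1}+\xi_{-1})(y_0+\eta_0).\tag{6}$$
Here $x_n,y_n$ are nonconstant functions of $z_n$. The constants $\xi_{-1},\eta_0$ are not both zero, and $\nu=-\kappa_0\xi_{-1}\eta_0$. We have
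$$K_0=\kappa_1(1+\xi_0/x_0),\qquad L_0=\kappa_0(1+\eta_0/y_0),\qquad R_0=\kappa_1\eta_1(x_0+\xi_0).$$
Edge $n$ is called *parallel* if $\xi_n=\eta_n=0$. Two consecutive edges cannot both be parallel.

**Lemma 3.** *For List B, the function $\kappa_0=k_0l_1/\hat\pi_0$ is common to $p_0$ and $p_1$, and*
$$l_0k_1\hat\Lambda(u_0,u_1)=\kappa_{-1},\qquad l_0k_1\hat\Lambda(u_1,u_0)=\kappa_1.\tag{7}$$
*The possible edges are the following.*

*(a) For $\pi=w$, either $K_0=L_0=\hat w_0=\kappa_0$ and $R_0=S_0$, or the edge is*
$$N(\kappa,q):\quad(\theta_0-q)(\theta_1+q)=2q\kappa w_0,\qquad\theta_j=v_j-\kappa u_j+\delta,\quad q\kappa\ne0,$$
*with $\kappa_0=\kappa$, $k_0=\kappa\frac{\theta_0+q}{\theta_0-q}$ and $l_1=\kappa\frac{\theta_1-q}{\theta_1+q}$.*

*(b) For $\pi=P$, either $\tilde W_0=W_0$, with $k_0=1/\zeta_0$ and $l_1=1/\zeta_1$, or the edge is*
$$G(f,g):\quad W_0+\tilde W_0+fu_0v_1+gv_0u_1=1-fg,\qquad fg\ne1,$$
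*with $k_0=-\frac{1+g\zeta_0}{\zeta_0+f}$ and $l_1=-\frac{1+f\zeta_1}{\zeta_1+g}$.*

*(c) For $\pi=W$, either $\zeta_1$ is a function of $\zeta_0$, with $k_0=\zeta_1$ and $l_1=\zeta_0$, or $u_0v_1-fv_0u_1=e$, with $k_0=f\zeta_0$ and $l_1=\zeta_1/f$.*

*In (b) and (c), $\kappa_0=1$.*

*Proof.* By (2), $\hat\pi_0/k_0$ depends only on $p_1$, and $\hat\pi_0/l_1$ depends only on $p_0$. This gives the first claim, and (7) restates (2).

On a separated edge $\hat\pi_0$ is therefore a function of $z_0$. Comparing coefficients of $u_0,u_1$ in $\tilde\pi_0=\hat\pi_0\pi_0$ gives the first alternatives.

On a correlation $\kappa_0$ is constant. In case (c) this gives $k_0\propto\zeta_0$ and $l_1\propto\zeta_1$, which determines $F_0$.

In cases (a) and (b), fix $p_1$. On the resulting line, $\tilde\pi_0/\pi_0\propto F_{u_1}/F_{v_1}$ is a nonconstant Möbius function. So $F_{v_1}$ vanishes where $\pi_0$ does, and $F_{u_1}$ vanishes where $\tilde\pi_0$ does. Consider the edge polynomials (cf. [10])
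$$FF_{v_0v_1}-F_{v_0}F_{v_1}=M^{33}u_0u_1-M^{31}u_0-M^{13}u_1+M^{11},$$
$$FF_{u_0u_1}-F_{u_0}F_{u_1}=M^{33}v_0v_1-M^{32}v_0-M^{23}v_1+M^{22},$$
where $M^{ij}$ are the cofactors of $M$. They are nonzero, so they are proportional to $\pi_0$ and $\tilde\pi_0$.

For $\pi=P$ this makes $M$ block diagonal and gives $G(f,g)$. For $\pi=w$ only the ratio $M^{13}:M^{23}:M^{12}:M^{21}$ remains free, subject to $M^{13}M^{23}(M^{12}+M^{21})\ne0$. The edge $N(\kappa,q)$ realizes the ratio $1:\kappa:-(\delta+q):(\delta-q)$. ∎

## 3 Results

**Theorem 2.** *Up to shifts of $n$, exchange of the two rows, and point symmetries $v_n\to\lambda_nv_n$ of the lattice, the BTs of the lattices above are exactly those of types (P), (L) and (B) below. In particular, (E.1), (E.3), (E.11), (E.15), (E.16) and (E.17) are symmetries of no nondegenerate quad-equation.*

**(P) Curves of point symmetries.** Here $v_n=\lambda_n(z)u_n+\rho_n(z)$ with $(\lambda_n',\rho_n')\ne0$, and $z$ is eliminated between $n$ and $n+1$. The functions are arbitrary, subject to the following conditions. Except in the last two lines, $\rho_n=0$.

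| Lattices | Conditions |
|---|---|
| E.6, E.10, E.1′, E.4′ ($a=0$), E.9′, E.11′ ($a=1$), E.13′, E.14′ | $\lambda_0\lambda_1=1$ |
| E.2 | $\lambda_0\lambda_2=1$ |
| E.13 ($a=0$) | $\lambda_0\lambda_1\lambda_2=1$ |
| E.2′ | $\lambda_0\lambda_1\lambda_2\lambda_3=1$ |
| E.11′ ($a=0$) | $\lambda_0\lambda_1^2\lambda_2^2\lambda_3=1$ |
| E.8 | $\lambda_0=\lambda_1$ |
| E.7 | $\lambda,\rho$ independent of $n$, $\lambda'\neq0$, $c\rho=d(\lambda-1)$ |
| E* | $\lambda_0\lambda_1=1$, $\rho_0=\rho_2$ |

**(L) Linear equations** $\tilde w_n=\kappa_nw_n$. Here $\kappa_n=1$ for (E.4), (E.5), (E.12), and $\kappa_0\kappa_1=1$ for (E.10′). For (E.7), $\kappa_n=\kappa$ is any nonzero constant. For (E.5′), $\kappa_n=\kappa=\pm1$ with $\kappa c=c$.

**(B) The remaining families.** "Even" and "odd" refer to the index of the edge. In a parametric formula one solves for $y_{n-1},y_n$ at each vertex and equates the two values of $y_n$.

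| | Lattice | BT |
|---|---|---|
| B1 | E.1′ | even: $(v_0-u_0)(v_1-u_1)=q\ne0$; odd: $\tilde W_1=W_1$ |
| B2 | E.3′ | $u_0=(y_{-1}-h)(y_0+h)$, $v_0=(y_{-1}+h)(y_0-h)$, $h\ne0$ |
| B3 | E.3′ | even: $v_0+v_1+\frac c2=\pm(u_0+u_1+\frac c2)$ with one sign for all $n$; odd: $\tilde W_1=W_1$ |
| B4 | E.8 | $u_0=y_{-1}y_0$, $v_0=(y_{-1}+h_{-1})(y_0+h_0)$, where $h_2-h_{-2}+c_0h_0=0$, $c_0+c_1=c$, $(h_0,h_1)\ne0$ |
| B5 | E.8 | even: $v_1-\kappa_1u_1=g(v_0-\kappa_0u_0)$ with fixed nonzero $g,\kappa_0,\kappa_1$; odd: $\zeta_1=\zeta_2$ |
| B6 | E.4′, $a\ne0$ | $(v_0-\sigma_0a)(v_1+\sigma_1a)=\gamma(u_0-\tau_0a)(u_1+\tau_1a)$, where $\sigma_n,\tau_n$ are 2-periodic signs, $\gamma=\pm1$, $c+4a^2\sigma_0\sigma_1=\gamma(c+4a^2\tau_0\tau_1)$ |
| B7 | E.4′, $a\ne0$ | $(v_0-y_0u_0)^2=a^2y_0^2+\nu y_0+a^2$ with $y_0=\frac{u_1+v_0}{u_0+v_1}$, $\nu\ne\pm2a^2$, on branches with $y_0/y_{-1}=\hat\alpha_0$ |
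| B8 | E.4′, $a=0$ | $\zeta_0=y_0/y_{-1}$, $u_0(1/y_{-1}-y_0)=\mu_0$, $\mu_{n+2}=\mu_n$ |
| B9 | E.13, $a=0$ | for $n\in3\mathbb Z$: $u_0=e/(y_0-y_{-3})$, $\zeta_0=y_0y_{-3}$, $\zeta_1=\zeta_2=1/y_0$, $e\neq0$ |
| B10 | E.13, $a=1$ | $v_1(u_0+v_0+1)+u_0(u_1+1)=0$ |
| B11 | E.9 | even: $(v_0-1)(v_1-1)=(u_0-1)(u_1-1)$; odd: $\zeta_1=\zeta_2$ |
| B12 | E.9 | $u_0=\frac{1-f_0^2}{1+y_{-1}y_0+f_0(y_{-1}+y_0)}$, $\zeta_0=y_{-1}y_0$, $f_0f_1=1$, $f_0^2\ne1$ |
| B13 | E.4, E.5 | even: $N(1,q)$; odd: $\tilde w_1=w_1$ |
| B14 | E.5′ | $N(\kappa,q)$ with $\kappa=1$, or with $\kappa=-1$ if $b=c=0$ |
| B15 | E.7 | $N(\kappa,(-1)^nq)$, if $c=(1-\kappa)d=0$ |
| B16 | E.14 | $u_0=y_{-1}y_0$, $v_0=(y_{-1}+h_{-1})(y_0+h_0)$, $h_{n+2}=h_n$, $(h_0,h_1)\ne0$ |
| B17 | E.6 | $G(0,0)$ |
| B18 | E.6 | even: $G(f,g)$; odd: $\tilde W_1=W_1$ |
| B19 | E.13′ | $G(f_n,f_n)$, $f_0f_1=1$, $f_0^2\neq1$ |
| B20 | E.11′, $a=1$ | $G(0,1)$ |
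| B21 | E.2′ | even: $u_0v_1-v_0u_1=e_0$, $e_{n+4}=e_n$; odd: $\tilde W_1=W_1$ |
| B22 | E.11′, $a=0$ | for $n\in3\mathbb Z$: $u_0v_1-v_0u_1=e$, $\zeta_1^2\zeta_2=1$, $\zeta_3=\zeta_1$ |

Parameters without an index, including $\delta$, do not depend on $n$.

The rest of this section is the proof. We use the Miura maps $(y_0\mp h)(y_1\pm h)$, see [3,8]. They send $\dot y_0=(y_0^2-h^2)(y_1-y_{-1})$ to the Volterra lattice, and (E.4′) with $a=h$ to (E.3′) with $c$ replaced by $c+4h^2$. "By reflection" refers to reversing $n$ and $t$.

### 3.1 Flat vertices

Suppose all vertices are flat and $v_n=\lambda_n(z)u_n$. This covers the all-flat case of List A and the all-separated case of Lemma 3(c). Computed at vertex $n$, the derivative $\dot z$ depends only on $z,u_{n-2},\dots,u_{n+2}$. Since $n$ is arbitrary, it depends only on $z$.

On the other hand, $\dot\lambda_0/\lambda_0=\dot v_0/v_0-\dot u_0/u_0$ is a Laurent polynomial in the $u_j$ without constant term. So it vanishes, and every monomial of $\dot u_0/u_0$ is invariant under the scaling. This gives the conditions in (P). For (E.1), (E.11), (E.15), (E.3′) it forces constant $\lambda_n$, which is excluded. Conversely, a curve of point symmetries gives a BT with $\dot z=0$.

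**Equation (E\*).** Put $\Omega_0=(v_1-v_{-1})/(u_1-u_{-1})$. Then (2) gives $\Omega_0\Omega_{-1}k_1=k_{-1}$, so $\Omega_{-1}$ is independent of $u_{-2}$. This means $k_n=l_n=\Omega_n$ and $r_n=r_n'$, whence $k_0k_1=1$. So all edges are separated, all vertices are flat, and the lines repeat with period two. This is the last line of (P).

### 3.2 List A

We now assume that some vertex is transversal.

**Equations (E.1), (E.2), (E.3), (E.11), (E.17).** If $\beta=1$, then (4) makes $L_{-1}$ and $K_0$ constant at a transversal vertex. This is impossible for quadratic $\alpha$. For $\alpha=u$ all slopes are then constant, contradicting $K_{-1}L_0\propto\zeta_0$.

For (E.17) all vertices are transversal, and (4) makes $(L_{-1}^2K_{-1})(L_0K_0^2)$ constant. So $L_n^2K_n$ and $L_nK_n^2$ are constant, and the slopes are constant. This is again impossible.

**Equations (E.1′), (E.3′), (E.9′).** By (4), $\gamma_n=K_nL_n$ is constant and $\gamma_0\gamma_1=\kappa_0\kappa_1$. In the notation (6), a non-parallel edge therefore has $\xi\eta\ne0$ and
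$$xy=\frac{\xi y(y+\eta)}{(g-1)y-\eta},\qquad g=\frac{\gamma_n}{\kappa_0\kappa_1}.$$
This function of $y$ is never affine, and it is polynomial only if $g=1$. On a parallel edge $g=1$.

Put $\epsilon=1$ for (E.3′) and $\epsilon=0$ otherwise. Theorem 1(b) says that $v_1R_1+\epsilon(v_1^2-\kappa_0u_1^2/L_0)$ is affine in $u_1$. Since $v_1R_1=\gamma_1\eta_2(x_0+\xi_0)x_1y_1$, this reads
$$\gamma_1\eta_2\frac{d^2(x_1y_1)}{dy_1^2}+2\epsilon\big[(\kappa_1^2-\gamma_1)x_0+\kappa_1^2\xi_0\big]=0.\tag{8}$$

*Case $\epsilon=0$.* By (8), parallel and non-parallel edges alternate. Let the even ones be parallel. On them $xy$ is affine in $y$ and, by reflection, in $x$, so it is constant. With $\theta_j=v_j-\kappa_ju_j$, the even edges are $\theta_0\theta_1=q_0$ and the odd ones are $\tilde W_1=W_1$.

For (E.9′), $D_t\log W_1=W_3+W_2-W_0-W_{-1}$. This requires $\tilde W_2-W_2=\tilde W_0-W_0$, which fails because the left side depends on $u_3$.

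For (E.1′), $\dot W_1=W_1(W_3-W_{-1})$, so the odd edges are preserved. A point symmetry makes $\kappa_0=\kappa_1=\kappa$, and then
$$\dot\theta_1=-(W_1+W_{-1})\theta_1+v_0v_1^2-\kappa u_0u_1^2+\frac{q_2u_1v_1}{u_1-\kappa v_1}.$$
The formula for $\dot\theta_0$ follows by reflection. The pole forces $\kappa^2=1$, and we may take $\kappa=1$. Then
$$D_t(\theta_0\theta_1)=(q_0-q_2)u_1v_1\theta_0/\theta_1-(q_0-q_{-2})u_0v_0\theta_1/\theta_0,$$
which gives B1.

*Case $\epsilon=1$.* Now (8) gives $\gamma_n=\kappa_n^2$, hence $\kappa_0\kappa_1=1$. Some edge has $g=1$: either it is parallel, or (8) makes its $xy$ polynomial. Hence $\gamma_n=1$ and $\kappa_n=\kappa=\pm1$ for all $n$. On a non-parallel edge $x=-\xi(1+y/\eta)$, and (8) shows that $\xi_{n-1}\eta_n$ is independent of $n$.

If this constant is nonzero, affine changes of the $y_n$ give B2 with $v$ replaced by $\kappa v$. The Miura maps show that B2 is a BT. By Remark 1, $\kappa=-1$ requires $c=0$, and then $v\to-v$ is a symmetry.

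If the constant is zero, parallel edges alternate with edges $\tilde W=W$. On a parallel edge 1, (8) and its reflection give
$$\eta_2x_1+\xi_0y_1=p+q/y_1=p'+q'/x_1 .$$
Letting $y_1\to0$ shows $q=0$. After a shift, the even edges are $\tilde X_0=\kappa X_0+\text{const}$, where $X_0=u_0+u_1+c/2$. The variables $X_{\rm even},W_{\rm odd}$ obey the closed system
$$\dot W_1=W_1(X_2^2-X_0^2+W_3-W_{-1}),\qquad\dot X_0=W_1(X_2+X_0)-W_{-1}(X_0+X_{-2}).$$
It is preserved exactly when the additive constants vanish. This gives B3.

**Equation (E.8).** By (4), $\gamma_n=K_n/L_n$ is constant and $\gamma_1/\gamma_0=\kappa_0/\kappa_1$. Theorem 1(b) says that $R_1/v_1$ is affine in $u_1$, that is, $\eta_2x_1/y_1$ is affine in $y_1$. By reflection, $\xi_0y_1/x_1$ is affine in $x_1$.

If edge 1 is parallel, these facts give $x_1\propto y_1$, and $\gamma_0=1$. If it is not, $x_1/y_1=p/(1-qy_1)$, where $q=0$ exactly when $\gamma_0=1$. So $x_1\propto y_1$ if and only if $\gamma_0=1$, and otherwise edges 0 and 2 are parallel.

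Suppose all $\gamma_n=1$. After rescaling, $\kappa_n=1$, $x_n=y_n$ and $\xi_n=\eta_n=h_n$. The lattice for $u_0=y_{-1}y_0$ is equivalent to
$$\dot y_0=y_2-y_{-2}+c_0y_0,\qquad c_0+c_1=c .$$
The $c_n$ are constants, being 2-periodic functions of finitely many neighbouring $y_j$. The same form must hold for $y_n+h_n$, which gives B4.

Otherwise, after a shift, $\kappa_0\ne\kappa_1$. The even edges are $\theta_1=g_0\theta_0$ with $\theta_j=v_j-\kappa_ju_j$, and the odd ones are $\zeta_1=\zeta_2$. The odd edges are preserved, since $Y_1=u_2/u_1$ satisfies $\dot Y_1/Y_1=Y_3-Y_1-1/Y_1+1/Y_{-1}$. On the even edges,
$$D_t(\theta_1-g_0\theta_0)=(g_2-g_0)(v_1-\kappa_0u_1)+(g_0/g_{-2}-1)(v_0-\kappa_1u_0).$$
This gives B5.

**Equation (E.4′).** Put $\gamma_n=K_nL_n$, so that $\gamma_0\gamma_1=1$ by (4). Theorem 1(b) says that $\tilde\alpha_1(R_1+v_0)-\alpha_1u_0/L_0$ is affine in $u_1$. Substitute $v_0=L_0u_0+S_0$. The coefficient of $u_0$ gives $\gamma_n=\gamma=\pm1$.

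Replace $v_n$ by $\gamma^nv_n$. Then $K_nL_n=1$, and the lattice for $v$ has parameter $\gamma c$. The remaining condition is that $\tilde\alpha_1(R_1+S_0)$ is affine in $u_1$. Thus, on the line $z_0=\text{const}$,
$$R_1\text{ is rational in }u_1,\qquad R_1\to-S_0\ \text{ and }\ K_1\to L_0\ \text{ as }u_1\to\infty.\tag{9}$$

*Case $a\neq0$, some vertex degenerate.* If vertex 1 is degenerate, $K_1$ is a Möbius function of $u_1$. By (9) and (5), $a^2K_1^2+\nu_2K_1+a^2$ is then a square, so vertex 2 is degenerate. By induction and reflection all vertices are. Therefore
$$L_0=\frac{v_0-\sigma_0a}{u_0-\tau_0a},\qquad K_0=\frac{v_1+\sigma_1a}{u_1+\tau_1a},$$
and the limit in (9) makes the signs 2-periodic. By the Miura maps, $(u_0-\tau_0a)(u_1+\tau_1a)$ obeys (E.3′) with parameter $c+4a^2\tau_0\tau_1$. Comparing the two rows and undoing the sign change gives B6.

*Case $a\ne0$, no vertex degenerate.* Here $\mathbb C(u_1)$ is a quadratic extension of $\mathbb C(L_1)$, generated by $S_1$ and also by $L_1R_1$. So (5) gives $\nu_2=\nu_1$ and $R_n=\epsilon_nS_n/L_n$ with $\epsilon_n=\pm1$. Since $S_1\to-R_0$ as $u_1\to\infty$, (9) makes $\epsilon_n$ constant. The symmetry $v\to-v$ makes it $1$. This is B7, with $y_n=L_n$.

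To verify B7, put $L=L_0$, $X_0=u_1+v_0$, $Y_0=u_0+v_1$ and $e=\tilde\alpha_0/L-L\alpha_0$. The relations $X_n=L_nY_n$ and $\tilde\alpha_n=\alpha_nL_n/L_{n-1}$ give
$$\dot v_0-L\dot u_0=e(\alpha_1X_1+cX_0)+I_++I_-,$$
where
$$I_+=\tilde\alpha_0\tilde\alpha_1(v_0-u_1)+L\alpha_0\alpha_1(v_1-u_0)=eX_0(v_0-u_1)(v_1-u_0)+2\alpha_0\tilde\alpha_0S_0,$$
$$I_-=-\tilde\alpha_0\big[\tilde\alpha_{-1}(v_0-u_{-1})+L_{-1}\alpha_{-1}(v_{-1}-u_0)\big]=eL\alpha_0Y_{-1}-2\alpha_0\tilde\alpha_0S_0 .$$
By (5), $\dot L=2S_0(\dot v_0-L\dot u_0)/e$. Hence
$$\frac{\dot L_0}{L_0}=2(\tilde W_0-W_0)\Big[\alpha_1\frac{X_1}{X_0}+\alpha_0\frac{Y_{-1}}{Y_0}+(v_0-u_1)(v_1-u_0)+c\Big].$$
The right side is invariant under $n\to1-n$, which exchanges $L_0$ with $K_0$ and reverses time. So $K_0L_0=1$ is preserved. Remark 1 now gives $\gamma c=c$, so the sign change was a symmetry.

*Case $a=0$.* Choose $y_n=\sqrt{L_n}$ with signs such that $\zeta_n=y_n/y_{n-1}$, and put $\mu_n=u_n(1/y_{n-1}-y_n)$. Then $S_n=\mu_ny_n$ and $R_n=-\mu_{n+1}/y_n$. By (5), $\mu_n^2=\nu_n$ is constant, and (9) gives $\mu_2=\mu_0$. This is B8.

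If $\mu_0\mu_1\ne0$, an alternating scaling of both rows makes $\mu_1=-\mu_0$, and the verification of B7 applies. The other cases follow by continuity in $\mu_0,\mu_1$. Again $\gamma c=c$.

**Equations (E.13) with $a=0$, and (E.15).** Here $\zeta_0^2=K_{-1}L_0$ and $L_{-1}\zeta_0K_0=1$. A transversal vertex 0 makes $L_0K_0^2$ and $K_{-1}L_{-1}^2$ constant. Since slopes are nonconstant, it follows successively that vertices $\pm1$ and $\pm2$ are flat, with $\zeta_2\propto\zeta_1$.

Vertex 4 is flat as well. This follows in the same way if vertex 3 is transversal, and from $K_3L_3^2\propto\zeta_1^{-3}$ if vertex 3 is flat.

For $n=-1,0,1,2$, the differences $v_nv_{n+1}v_{n+2}-u_nu_{n+1}u_{n+2}$ are therefore $0$, $S_0v_1v_2$, $R_2v_1v_2$, $0$. With $\epsilon=1$ for (E.15) and $\epsilon=0$ for (E.13), we obtain
$$0=D_t\log(\zeta_1/\zeta_2)=(R_2+S_0)v_1v_2+\epsilon(T+1)(T-1)^2(v_0-u_0).$$
The term in $u_2$ alone forces $\epsilon=0$. Then $R_2=-S_0\ne0$, so vertex 3 is transversal with $\nu_3=\nu_0=:e^2$, and the pattern has period three.

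Put $y_0=-S_0/e$. We get B9, except that $\zeta_1=g/y_0$ and $\zeta_2=1/(gy_0)$. The relation $\zeta_{-1}\zeta_0\zeta_1=1$ makes $g$ independent of $n$, and a point symmetry removes it. Conversely, B9 is preserved with $\dot y_0=-eu_1u_2$.

**Equations (E.13) with $a=1$, and (E.16).** Write $\beta=u^i(u+1)^j$. By (4), the curve traced by $(L_0,K_0)$ has two rational parametrizations. One is by a generic line $z_{-1}=\text{const}$ at vertex 0, and the other by a generic line $z_1=\text{const}$ at vertex 1. The set of rays spanned by the vectors $(\operatorname{ord}L_0,\operatorname{ord}K_0)$ at zeros and poles depends only on the curve.

In the first parametrization, the points $v=0$, $u=0$, $v=-1$, $u=-1$ contribute
$$(1,-i),\quad(-1,i),\quad(1,-j),\quad(-1,j).$$
Two of these are added when the line passes through a corner. In the second parametrization the components are swapped.

For (E.16), $(i,j)=(-1,2)$. The rays $\pm(1,-2)$ never occur in the second set, so the first lines pass through $(-1,-1)$. By reflection both families at every vertex do so, contradicting transversality.

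For (E.13), $(i,j)=(1,0)$. No swapped set contains both of $\pm(1,0)$. This excludes lines through no corner and lines through $(0,0)$, hence also lines through the opposite corner $(-1,-1)$.

The corners $(0,-1)$ and $(-1,0)$ give the set $\{(1,-1),(-1,0),(0,1)\}$ and its negative, which the swap exchanges. So, up to exchanging the rows, $L_0=(v_0+1)/u_0$ and $K_0=v_1/(u_1+1)$ for all $n$. Now (4) reads
$$K_0(L_0+1)=\frac{K_{-1}+1}{K_{-1}L_{-1}}=:\gamma_0,$$
so $\gamma_0$ is constant. Thus $\gamma_1(\gamma_0-K_0)=K_0+1$, and $\gamma_n=-1$. This is B10, which admits (E.13) by [6,1].

**Equation (E.9).** Put $\Psi_0=(v_0-1)/(u_0-1)$. By (4) we can write $L_n=\phi_n\psi_n$ and $K_n=\phi_n/\psi_n$, with signs chosen so that
$$\zeta_0=\phi_{-1}\phi_0,\qquad\Psi_0=\psi_0/\psi_{-1}.$$
Along a line $z_{-1}=\text{const}$, the functions $\zeta_0,\Psi_0$ are Möbius or constant in $u_0$, and both tend to $K_{-1}$ at infinity. So $(\phi_0,\psi_0)$ traces an irreducible curve $\mathcal C_0$ of bidegree at most $(1,1)$. It is the image of $\mathcal C_{-1}$ under $(\phi,\psi)\mapsto(1/\psi,\phi)$.

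Suppose some $\phi_n$ or $\psi_n$ is constant. After a shift, the edges are $\tilde X_0\propto X_0$ (even) and $\tilde Y_1\propto Y_1$ (odd), where $X_0=(u_0-1)(u_1-1)$ and $Y_1=u_2/u_1$. These variables obey
$$\dot X_0/X_0=(X_0-1)(Y_1-1/Y_{-1})+(X_2-1)/Y_1-(X_{-2}-1)Y_{-1},$$
$$\dot Y_1/Y_1=X_2(Y_3-1/Y_1)-X_0(Y_1-1/Y_{-1}).$$
Only the trivial scaling preserves this system, which gives B11.

Otherwise a generic line meets $u=v$ at a point where $\zeta_0=\Psi_0=1$. So $\mathcal C_0$ is also the image of $\mathcal C_{-1}$ under $(\phi,\psi)\mapsto(1/\phi,\psi)$. Hence every $\mathcal C_n$ is symmetric in $\phi,\psi$. As the slopes are nonconstant, this forces
$$\mathcal C_n:\ 1+\phi\psi+f_n(\phi+\psi)=0,\qquad f_nf_{n+1}=1,\quad f_n^2\ne1.$$
Solving $u_0=(\Psi_0-1)/(\Psi_0-\zeta_0)$ gives B12 with $y=\phi$. It is a BT because the map $u\mapsto W$ sends (E.13′) to (E.9) and sends B19, verified below, onto B12.

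### 3.3 List B with $\pi=w$

First let $\Lambda=w_0^i$ with $i\in\{0,\pm1\}$. Then (7) reads
$$(l_0k_0^i)(l_1^ik_1)=\kappa_0^i\kappa_1,\qquad\kappa_{n+2}=\kappa_n.\tag{10}$$

If some $\kappa_n$ is nonconstant, it is a function of every $p_j$. Then all edges are separated with the same lines $v=\lambda(z)u+\rho(z)$, and (10) gives $i=-1$. For (E.7) the invariance condition is $(\lambda'u_n+\rho')\dot z=c\rho+d(1-\lambda)$ for all $n$. This gives its line in (P).

Now let the $\kappa_n$ be constant. If all edges are separated, then $\tilde w_n=\kappa_nw_n$, and this scaling must preserve the lattice for $w$. That lattice is (E.1) up to signs for (E.4) and (E.5). For (E.12), (E.5′), (E.10′), (E.7) it is (E.11), (E.3′), (E.9′), (E.8), respectively. This gives (L).

In the remaining case some edge, say edge 0, is $N(\kappa,q)$. Then both brackets in (10) are constant.

**Equations (E.4), (E.5), (E.12), with $i=0$.** Edges $\pm1$ are separated. At edge 1, (10) makes $l_1$ a function of $v_1-\kappa_1u_1$, so $\kappa_1=\kappa$. Then (10) at edge 0 gives $\kappa=1$, and $k_2=1/l_1$ shows that edge 2 repeats edge 0. This is B13.

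Put $q=2h^2$ and $\theta_n=2hy_n$. For even $n$ we have $y_1=y_2$ and
$$w_0=(y_0-h)(y_2+h),\qquad\tilde w_0=(y_0+h)(y_2-h).$$
For (E.5) the odd edges are preserved and $\dot y_0=(y_0^2-h^2)(y_2-y_{-2})$. The Miura maps then show that the even edges are preserved. For (E.4) the same holds with $t$ reversed.

For (E.12), Remark 1 applied to the extra term $w_0w_{-1}$ gives $k_0=1$, which is false.

**Equations (E.5′), (E.10′), with $i=1$.** Comparing zeros and poles in $l_0k_0$ shows that all edges are the same $N(\kappa,q)$, and (10) gives $\kappa^2=1$.

For $\kappa=1$ the substitution above gives $w_0=(y_0-h)(y_1+h)$ and $\tilde w_0=(y_0+h)(y_1-h)$. Let $y$ evolve by (E.4′) with parameter $c-4h^2$, and let $u,v$ evolve by (E.5′). By the Miura maps, $\dot v_0-\dot u_0-2h\dot y_0$ is shift-invariant, hence constant. It vanishes at $y_0=h$. So $N(1,q)$ is a BT of (E.5′).

Consequently $N(\kappa,q)$ is compatible with (E.5′) taken with parameters $(\kappa b,\kappa c)$ for $u$ and $(b,c)$ for $v$. Subtract this pair. Put $\epsilon=1$ for (E.10′), where $c=0$, and $\epsilon=0$ for (E.5′). Remark 1 gives
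$$\epsilon\kappa(2\tilde w_0+\tilde w_{-1})=\epsilon(2w_0+w_{-1})-(1-\kappa)c .$$
So $\epsilon=0$ and $(1-\kappa)c=0$. The remaining constant term gives $(1-\kappa)b=0$. This is B14.

**Equation (E.7), with $i=-1$.** Now all edges are $N(\kappa,q_n)$ with $q_n=(-1)^nq$. Put $\psi_n=\theta_n-q_n$, so that
$$2q_0\kappa w_0=\psi_0\psi_1,\qquad 2q_0\tilde w_0=(\psi_0+2q_0)(\psi_1+2q_1).$$
For $c=d=0$ the lattice gives $\dot\psi_0=\psi_{-2}-\psi_2$, and both sides of the first relation have the same derivative. The terms $cu_0+d$ add $c(\theta_0-\delta)+(1-\kappa)d$ to $\dot\theta_0$ and $cw_0$ to $\dot w_0$. They preserve the edge only if $c=(1-\kappa)d=0$. This is B15.

**Equation (E.14).** Here (7) reads $l_0\hat w_0k_1=\kappa_{-1}\zeta_1=\kappa_1\zeta_0$.

If edge 0 were a correlation, then $\kappa_{-1}/\zeta_0=\kappa_1/\zeta_1$ would be constant. Edges $\pm1$ would then consist of lines through the origin, so $l_0=\kappa_{-1}=\zeta_0$ and $k_1=\zeta_1$. This gives $\hat w_0=1$, which is impossible.

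Thus all edges are separated and $K_{-1}L_0=\zeta_0$. Lemma 2 applies with $\kappa=1$. Since $K_n=L_n$ and $R_n=S_n$, the constant $\nu$ does not depend on $n$, and (6) becomes B16. Conversely, $u_0=y_{-1}y_0$ sends (E\*) to (E.14), and 2-periodic translations of $y$ preserve (E\*).

### 3.4 List B with $\pi=P$

For these four lattices $\dot u_0/u_0$ is a function of the $W_j$. So the all-separated case $\tilde W=W$ is a BT, listed in (P). Otherwise, let edge 0 be $G(f_0,g_0)$. Then $\zeta_0$ and $\zeta_1$ are independent. For a separated edge, $k$ and $l$ are given up to sign by the formulas for $G(0,0)$.

**Equation (E.10).** By (7), $\zeta_0^2l_0/k_0$ is a nonzero constant. But it vanishes at $\zeta_0=0$, a contradiction.

**Equation (E.6).** Now $(\zeta_0l_0)(\zeta_1k_1)=1$. So edges $\pm1$ are both $G(0,0)$ or both separated. In the first case all edges are $G(0,0)$, by repeating the argument. In the second, (7) at edge 1 gives $k_2=1/l_1$, so edge 2 repeats edge 0. These are B17 and B18.

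We have $\dot W_0=W_0P_0(W_2-W_{-2})$. This lattice is invariant under $W\to1-W$, which proves B17. It also preserves the odd edges of B18.

For even $n$ put $y_n=\zeta_n$ and $D_0=y_0+y_2+f+gy_0y_2$. The even edges give
$$W_0=\frac{(1-fg)y_2}{D_0},\quad P_0=-\frac{(y_0+f)(1+gy_2)}{D_0},\quad\tilde P_0=-\frac{(1+gy_0)(y_2+f)}{D_0}.$$
The lattice gives $\dot y_0=(1-fg)y_0(y_0+f)(1/D_0-1/D_{-2})$. Differentiating $(1-fg)y_2/D_0$ with this rule reproduces $W_0P_0(W_2-W_{-2})$, which proves B18.

**Equation (E.11′) with $a=1$.** By (7), every $\zeta_nk_nl_n$ is constant. Comparing zeros and poles gives $f_n=0$ and $g_ng_{n+1}=1$, up to exchanging the rows. A point symmetry gives B20, which admits (E.11′) by [7,1].

**Equation (E.13′).** Every $k_nl_n$ is constant, so $f_nf_{n+1}=g_ng_{n+1}=1$. A point symmetry makes $f_n=g_n$, which is B19.

To verify it, put $X_j=u_j+f_0v_j$, $Y_j=v_j+f_0u_j$ and $\mu=1-f_0^2$. The edges give
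$$Y_0Y_1=-\mu P_0,\quad X_0X_1=-\mu\tilde P_0,\quad X_1X_2=\mu P_1,\quad Y_1Y_2=\mu\tilde P_1,$$
with the same relations two sites away. Hence $\dot F_0$ is a multiple of
$$X_2(u_3-u_{-1})+Y_2(v_3-v_{-1})+X_{-1}(u_2-u_{-2})+Y_{-1}(v_2-v_{-2}).$$
This vanishes because $X_2u_3+Y_2v_3=\mu=X_{-1}u_{-2}+Y_{-1}v_{-2}$, and $X_iu_j+Y_iv_j$ is symmetric in $i,j$.

### 3.5 List B with $\pi=W$

With $\Lambda=W_0^j$, condition (7) is $l_0(\zeta_0\zeta_1)^jk_1=1$. The all-separated case was treated in Section 3.1, so let edge 0 be a correlation. Then $k_1\propto\zeta_1^{-j}$. Hence edge 1 is separated with $\zeta_2\propto\zeta_1^{-j}$, and $k_2\propto\zeta_1^{j^2-j-1}$.

For $j=1$ we get $k_2\propto\zeta_2$. So edge 2 has the form $u_2v_3-f_2v_2u_3=e_2$, where $e_2=0$ is allowed, and $k_3\propto\zeta_3^{-1}$.

For $j=2$, edge 2 is separated with $\zeta_3\propto\zeta_1$. Then $k_3\propto\zeta_3$, so edge 3 has that form, and $k_4\propto\zeta_4^{-2}$.

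In both cases the pattern repeats in both directions, with period $j+1$. Choose nonzero numbers $\zeta_n=\lambda_n$ satisfying the edge relations with all $e_n=0$. By (7), $\lambda_{-1}(\lambda_0\lambda_1)^j\lambda_2=1$. So $v_n\to v_n/\lambda_n$ is a symmetry of (E.2′) or of (E.11′) with $a=0$, respectively. It makes all proportionality constants equal to $1$.

**Equation (E.2′).** The odd edges are preserved, since $\dot W_1=W_1^2(W_3-W_{-1})$. On them, $E_0=u_0v_1-v_0u_1$ satisfies $\dot E_0=W_0\tilde W_0(E_2-E_{-2})$. This gives B21.

**Equations (E.11′) with $a=0$, and (E.14′).** For $n=-1,0,1,2$, the differences $\tilde W_n\tilde W_{n+1}\tilde W_{n+2}-W_nW_{n+1}W_{n+2}$ are $0$, $-e_0W_1W_2/\zeta_1$, $e_3W_1W_2/\zeta_1$, $0$. For (E.11′) this gives
$$\dot\zeta_1=-e_0W_1W_2,\qquad\dot\zeta_3=-e_3W_1W_2,\qquad\dot\zeta_2/\zeta_2=(e_0+e_3)W_1W_2/\zeta_1 .$$
So the separated edges are preserved exactly when $e_n$ is constant. Then $\dot W_0=W_0^2(W_1W_2-W_{-1}W_{-2})$ shows that $W_0(\zeta_1-\zeta_0)=e$ is preserved too. This is B22.

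For (E.14′), before normalization, $D_t\log(\zeta_1/\zeta_3)$ contains in addition the term $(1-\zeta_1\zeta_2)W_1$. No other term can cancel it, so this case gives no BT.

This completes the proof of Theorem 2. ∎

## 4 Summary and outlook

Equation (1) admits one of the lattices considered here if and only if, for each $m$, it is one of the transformations in Theorem 2. This settles the non-autonomous problem posed in [1], removes the multi-affine assumption, and covers (E.17).

The nontrivial equations of [1] are of type (P) or belong to B6, B10, B14, B15, B17, B19 and B20. Ten lattices that yield only trivial equations in [1] have families of type (B): (E.4), (E.5), (E.8), (E.9), (E.14), (E.1′), (E.3′), (E.6′), (E.7′) and (E.8′).

Both generalizations contribute. The families B9 and B22 have period three in $n$, and B4 need not be periodic at all. For constant $h_n=h$, the family B16 is a branch of the autonomous multi-quadratic equation
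$$(w_0-\tilde w_0)(v_0u_1-u_0v_1)+h^2w_0\tilde w_0=0 .$$

We also find that (E.3′) does not admit the trivial equation $\tilde W=\kappa W$, contrary to a statement in [1].

The main new content is completeness, and we do not claim that every listed equation is new. For the three-point Volterra and modified Volterra flows, B3 with the plus sign and B6 with $\gamma=1$ appear in [4]. The family B2 is the classical composition of Miura maps [8], and B7 is of the multi-quadratic kind studied in [9].

We have imposed the same lattice on all rows and have not studied symmetries in the $m$ direction. It remains to decide which sequences of these transformations give equations of sine-Gordon or Liouville type.
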